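# Localization thresholds decide which collective modes Lyapunov analysis captures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for noisy globally-coupled maps with arbitrary collective dynamics, that any delocalized mode among the leading Lyapunov modes converges to a Lyapunov mode of the Perron-Frobenius equation. The same holds throughout the spectrum if the units can reach a critical point of the map. Conversely, for Perron-Frobenius exponents that are stable under finite-size fluctuations, three single-unit growth rates decide whether the finite system reproduces the exponent and whether its vector is localized, partly extended or delocalized. Solvable models show that a positive Perron-Frobenius exponent can be missing from the spectrum, and that without critical points a delocalized mode can have no macroscopic counterpart.

---

A large population of chaotic units has two sets of Lyapunov exponents (LE). The first describes the $N$ units and is obtained by sending time to infinity at fixed $N$. The second describes the nonlinear Perron-Frobenius (PF) equation for their distribution, where $N$ goes to infinity first. Whether the first set contains the second decides whether collective chaos can be read from an ordinary Lyapunov spectrum.

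Early studies concluded that finite perturbations are needed [1]. Takeuchi, Ginelli and Chaté then found numerically that a few covariant Lyapunov vectors (CLV) are delocalized, and matched one of them with a PF mode [2]. Takeuchi and Chaté conjectured that every delocalized mode is a PF mode, and that every PF mode with nonnegative exponent appears as a delocalized mode [3]. Heuristic and numerical work has related the upper edge of the spectrum to the fluctuations of a single unit [4], and has predicted power-law tails for the first vector when the multipliers are positive [5]. The closest rigorous result we know, due to Ahmad and Tanzi [6], relates the growth of macroscopic observables to the linearized PF equation, but takes $N\to\infty$ first.

In this Letter, we take time to infinity first and decide both conjectures for noisy maps. The first is true for the leading modes, and for all modes when a critical point is accessible. No hyperbolicity is needed for this. It is false in general. The second is false, and we replace it by a quantitative criterion.

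We consider
$$x_i^t=z_i^t+\xi_i^t,\qquad z_i^{t+1}=(1-K)f(x_i^t)+Km^t,\qquad m^t=\langle f(x^t)\rangle, \tag{1}$$
where $K\ne0,1$ and $\langle\cdot\rangle$ averages over $i$. The noise is i.i.d. with a compactly supported $C^1$ density $p$, and $f$ is real analytic and not affine. We assume a compact interval $X$ such that $X_0=(1-K)f(X)+Kf(X)$ satisfies $X_0+\operatorname{supp}p\subset X$. This covers the logistic maps of [2].

We also allow $f(x+1)=f(x)+2$ with $1/2<K<1$, identifying configurations that differ by a common integer shift. Measured from $m^{t-1}$, the units again stay in a compact interval. One carries $m^{t-1}\bmod 1$ as an extra compact variable, and the arguments are unchanged.

In both cases the zeros of $f''$ have finite order, so for some $\gamma>0$, uniformly in $b$,
$$\operatorname{Leb}\{x\in X:|f'(x)-b|\le\epsilon\}\le C\epsilon^\gamma . \tag{2}$$
Throughout, $c,C>0$ do not depend on $N$, and "w.h.p." means with probability tending to one.

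With $g=(1-K)f'$, the tangent dynamics is
$$v_i^{t+1}=(J_tv^t)_i=g(x_i^t)v_i^t+Kh^t,\qquad h^t=\langle f'(x^t)v^t\rangle .$$
Thus $J_t=\Gamma\operatorname{diag}f'(x_i^t)$, where $\Gamma v=(1-K)v+K\langle v\rangle$. Both $\Gamma$ and $\Gamma^{-1}$ are bounded in the norms $|v|_q=\langle|v|^q\rangle^{1/q}$.

For each $N$ we fix an ergodic stationary state, with LE $\lambda^{(1)}\ge\dots\ge\lambda^{(N)}$. A *mode* is a stationary covariant direction in one Oseledets space. Its *rank* $j$ is the number of LE at least as large as its own. It lies in the $j$-dimensional sum $E_j^t$ of the fastest Oseledets spaces, which is determined by the past $\mathcal F_t=\sigma(x^s,s<t)$. Its instantaneous and mean inverse participation ratios are
$$y_2=\frac{|v|_4^4}{N|v|_2^4},\qquad Y_2=\mathbb E\,y_2 .$$
Ref. [2] tests delocalization by $Y_2=O(1/N)$, or by the scaling of the distribution of $Ny_2$.

The PF equation is $\rho^{t+1}(x)=\int p(x-F_t(w))\rho^t(w)\,dw$, with $F_t=(1-K)f+K\int f\rho^t$. Writing $\delta\rho=-\partial_xG$ and integrating by parts, its tangent dynamics becomes
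$$G^{t+1}=\mathcal T_tG^t=\mathcal M_tG^t+K\rho^{t+1}\!\int f'G^t,\qquad \mathcal M_tG(x)=\int p(x-F_t(w))g(w)G(w)\,dw. \tag{3}$$
These operators are compact on $L^2(X)$, whose norm we write $\|\cdot\|$, and they depend continuously on $\rho^t$. The finite-size counterparts of $\rho^t$ and $G^t$ are
$$\rho_N^t=\langle p(\cdot-z^t)\rangle,\qquad \Pi_tv=\langle v\,p(\cdot-z^t)\rangle .$$

By compactness and the law of large numbers, $(\rho_N^t)_t$ converges in law along a subsequence to a stationary measure $\mu$ on two-sided PF orbits. All limits are taken along such a subsequence. The semi-invertible Oseledets theorem [7] gives PF exponents $\Lambda_1\ge\Lambda_2\ge\dots\to-\infty$. Above any level, it splits $L^2$ covariantly into finite-dimensional spaces with exact growth rates and a slower remainder. The norm of $\wedge^j\mathcal T_{0,t}$ grows at rate $\Lambda_1+\dots+\Lambda_j$, where a double index denotes the product over $[s,t)$.

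The thresholds come from a single unit driven by a PF orbit. Put $A_{s,t}=\prod_{s\le r<t}g(x^r)$. Let $Z_q^+(s,t)$ and $Z_q^-(s,t)$ be the supremum and infimum of $\mathbb E|A_{s,t}|^q$ over the starting point $z^s\in X_0$. They are sub- and supermultiplicative, so Kingman's theorem defines
$$\ell_q^\pm=\lim_{t\to\infty}\frac1{qt}\ln Z_q^\pm(0,t),\qquad q\ge1 .$$
These are generalized LE in the sense of [8]. We set
$$\Lambda_j^*=\max(\Lambda_j,\ell_1^+),\qquad S_j=\Lambda_1^*+\dots+\Lambda_j^* .$$
We assume that $\ell_q^\pm$ and $\Lambda_j^*$ are almost surely constant, as they are when $\mu$ is ergodic.

**Lemma 1.** *For a driven unit, uniformly in the orbit and the starting point:*

*(a) for each $R$, $\sup_b\mathbb P(|\ln|A_{0,T}|-b|\le R)\to0$ as $T\to\infty$;*

*(b) $\ell_q^\pm$ are finite, strictly increasing and right-continuous in $q$;*

*(c) if $U^{t+1}=g(x^t)U^t+KH^t$ with arbitrary constants $U^0,H^t$, then $\mathbb E|U^T|^q\ge c|U^0|^qZ_q^-(2,T)$, with $c$ independent of $T$.*

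*Proof.* Given the positions at odd times, those at even times are independent. The density of $x^s$ is $p(x-z^s)p(x^{s+1}-F_s(x))/w_s$, where $w_s$ is the density of $x^{s+1}$ given $z^s$. Call $s$ *regular* if $w_s\ge\delta$. Given the earlier odd positions, $s$ is irregular with probability at most $\delta|X|$. Hence more than half of the even times before $T$ are irregular with probability at most $(4\delta|X|)^{T/4}$.

At a regular time the conditional density is bounded. By (2), neither $g(x^s)$ nor $\ln|g(x^s)|$ can then concentrate near a point.

For (a), we use the Kolmogorov-Rogozin inequality [9]. If $n$ independent variables each fall in any interval of length $\delta'$ with probability at most $1/2$, their sum falls in an interval of length $R\ge\delta'$ with probability at most $CR/(\delta'\sqrt n)$. Apply it to the regular times.

For (b), Jensen's inequality and (2) give $Z_q^-(0,T)\ge c^T$, and boundedness of $g$ gives right-continuity. For $q'>q$, the conditional $L^{q'}$ norm of $g(x^s)$ at a regular time exceeds its $L^q$ norm by a fixed factor $1+\delta''$. Therefore
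$$\mathbb E|A_{0,T}|^q\le C^T(4\delta|X|)^{T/4}+(1+\delta'')^{-qT/4}\big(\mathbb E|A_{0,T}|^{q'}\big)^{q/q'} .$$
For small $\delta$ the first term is negligible, which gives strict monotonicity.

For (c), $U^T$ equals $A_{1,T}g(x^0)U^0$ plus a function of $x^1,x^2,\dots$. If time $0$ is regular, averaging $|U^T|^q$ over $x^0$ gives at least $c|U^0A_{1,T}|^q$. With probability at least $1/2$, time $0$ is regular and $|g(x^1)|\ge c$. Averaging over the later noise proves the claim. ∎

We first show that delocalization forces a mode to be a PF mode. For modes deep in the spectrum we need an accessibility condition.

**(C)** For $\mu$-almost every orbit and every starting point, the density of the driven unit is at some later time positive at a zero of $f'$.

**Theorem 1.** *Take one mode for each $N$, with $|v^0|_2=1$. Suppose that either*

*(i) its rank is bounded and $Ny_2$ is tight, or*

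*(ii) $Y_2=O(1/N)$ and (C) holds, the rank being arbitrary.*

*Then, along a further subsequence, $(\rho_N^t,\Pi_tv^t)_t$ converges in law to $(\rho^t,G^t)_t$, where $G^t$ is almost surely a nonzero PF Lyapunov vector. Its exponent satisfies $\Lambda\ge\ell_4^-$, and the LE of the mode tends to $\mathbb E\Lambda$.*

The mean allows for a mode that spends long epochs on different PF modes. If only one PF exponent is at least $\ell_4^-$, the LE converges to that exponent.

*Proof.* Jensen's inequality gives
$$\ln\frac{|J_0v|_q}{|v|_q}\ge-C-\frac{\langle|v|^q\ln^-|f'(x^0)|\rangle}{\langle|v|^q\rangle}. \tag{4}$$
By (2), all moments of $\ln^-|f'(x_i^0)|$ given $\mathcal F_0$ are bounded.

For bounded rank, choose an $\mathcal F_0$-measurable Auerbach basis $e_l$ of $E_j^0$, that is, unit vectors in which every unit vector has coordinates at most one. Then $|v_i|^q\le C|v|_q^q\sum_l|e_{l,i}|^q$, so the last term of (4) is bounded in $L^2(\mathbb P)$. In case (ii), with $q=2$, the Cauchy-Schwarz and Hölder inequalities bound it in $L^{4/3}(\mathbb P)$. In both cases the one-step logarithmic growth is uniformly integrable.

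Choose the overall sign of the mode at random. Put $u^t=v^t/|v^t|_2$ and $R_t=|v^t|_2$. Let $Q_N$ be the empirical measure of the $N$ paths $(x_i^t,\xi_i^t,u_i^t)_t$. Along a subsequence, $(Q_N,(R_t)_t)$ converges in law to $(Q,(R_t)_t)$. The limit is stationary in terms of $u^t$ and $R_{t+1}/R_t$. Birkhoff's theorem gives $t^{-1}\ln R_t\to\Lambda$, and by uniform integrability the LE tends to $\mathbb E\Lambda$.

Tightness of $\langle u^4\rangle$ gives $Q[(u^t)^2]=1$ and $Q[(u^t)^4]<\infty$. By the law of large numbers, $x^t$ is under $Q$ a unit driven by the orbit $\rho^t$. With $U^t=R_tu^t$,
$$U^{t+1}=g(x^t)U^t+KH^t,\qquad H^t=Q[f'(x^t)U^t], \tag{5}$$
and $\Pi_tv^t$ converges to $G^t=Q[U^tp(\cdot-z^t)]$.

A CLV depends on the future, so the essential point is the following claim: *under $Q$, the pair $(z^t,U^t)$ is independent of the noise $(\xi^s)_{s\ge t}$.*

In case (i), test against Lipschitz functions. The law of large numbers gives this factorization for each $\mathcal F_t$-measurable vector. A finite net makes it uniform over the unit sphere of $E_j^t$, which contains $u^t$.

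In case (ii), let $\Delta_t$ be the $Q$-variance of $U^t$ given $(x^s)_{s\le t}$. By (5), for $t\ge0$,
$$\Delta_t=A_{0,t}^2\operatorname{Var}_Q\big(U^0\,\big|\,x^s,\ s\le t\big).$$
So $\Delta_0=0$ implies $\Delta_t=0$. By stationarity, the event $B=\{\Delta_t>0\}$ does not depend on $t$, up to null sets. It is determined by the arbitrarily remote past, so conditioning on it preserves the transition probabilities of the unit.

Suppose $Q(B)>0$. The ratio $\Delta_t/A_{0,t}^2$ has mean at most one, while $\Delta_t/R_t^2$ is stationary and positive on $B$. Thus $R_t/|A_{0,t}|$ is bounded in probability on $B$, and by Lemma 1(a) it tends to zero there. Solving (5) backward gives, in probability on $B$,
$$U^0=-\lim_{t\to\infty}K\sum_{0\le s<t}H^s/A_{0,s+1}.$$
So on $B$, each $U^t$ is a function of $(x^s)_{s\ge t}$.

By (C), the continuous density of $x^t$ given $B$ is positive at a zero $x_c$ of $f'$ for some $t$. Let $O=\{x:p(x-F_t(x_c))>0\}$. Given $B$ and the future, with $x^{t+1}\in O$, the density of $x^t$ is still positive at $x_c$, so $g(x^t)^{-2}$ has infinite mean. But $U^t=(U^{t+1}-KH^t)/g(x^t)$ is square integrable. Hence $U^{t+1}=KH^t$ on $B\cap\{x^{t+1}\in O\}$. This event has positive probability and $\Delta_{t+1}$ vanishes on it, a contradiction.

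Therefore $U^t$ is a function of $(x^s)_{s\le t}$, and by (5) a function of $(x^s)_{s<t}$. The claim follows.

The claim gives $G^t(x)\,dx=Q[U^t;x^t\in dx]$ and $H^t=\int f'G^t$. Averaging (5) then yields $G^{t+1}=\mathcal T_tG^t$.

If $G^t$ vanished at one time, it would vanish at all later times, and by stationarity at all times. Then $H\equiv0$. On the event $U^0\neq0$, the variable $\ln|A_{0,t}|-\ln R_t=\ln|u^t/u^0|$ would be tight, contradicting Lemma 1(a). So $G^t\ne0$.

Each Oseledets component of $G^t/R_t$ is stationary, so it can neither grow nor decay exponentially. Only the component with exponent $\Lambda$ survives. Finally, Lemma 1(c) gives
$$R_T^4\,Q[(u^T)^4]\ge cZ_4^-(2,T).$$
Since $Q[(u^T)^4]$ is stationary and finite, $\Lambda\ge\ell_4^-$. ∎

The same mechanism forces slower modes to concentrate.

**Theorem 2.** *Let $q\ge1$. Suppose a mode has bounded rank and the upper limit of its LE is below $\ell_q^-$. Then for some $c>0$ and all large $N$,*
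$$\mathbb P\Big(\max_i|v_i|^q\ge c\sum_i|v_i|^q\Big)\ge c .$$
*In particular, for $q=2$, $Y_2$ stays bounded away from zero.*

*Proof.* Otherwise $\max_i|v_i|^q/\sum_i|v_i|^q\to0$ in probability along a subsequence. Fix $T$ and normalize $|v^0|_q=1$. Replace the mean fields over $T$ steps by their PF forecast from $\rho_N^0$. This moves all units by $O(N^{-1/2})$ in probability and makes them independent given $\mathcal F_0$.

Take fixed numbers $h^s$ and an $\mathcal F_0$-measurable unit vector $v$ with $\max_i|v_i|^q\le\epsilon N$. The quantity
$$\Big\langle\Big|A_{0,T}v+K\sum_{s<T}A_{s+1,T}h^s\Big|^q\Big\rangle$$
has conditional variance $O(\epsilon+1/N)$. By Lemma 1(c), its conditional mean is at least $cZ_q^-(2,T)$.

The true $h^s$ are bounded and the true $v^0$ lies on the unit sphere of $E_j^0$. A finite net in $(v,h)$ therefore gives $|v^T|_q^q\ge\frac c2Z_q^-(2,T)$ w.h.p. By (4), the lower limit of the LE is at least $(qT)^{-1}\mathbb E_\mu\ln[\frac c2Z_q^-(2,T)]$. This tends to $\ell_q^-$ as $T\to\infty$, a contradiction. ∎

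We now turn to the converse. At finite $N$, let $\mathcal T_t$ and $\mathcal M_t$ denote the operators (3) evaluated at $\rho_N^t$, with $\rho^{t+1}$ replaced by the PF image of $\rho_N^t$. We need the fluctuations of the density not to lower the PF exponents.

**(S$_k$)** Whenever $n$ is of order $\ln N$, $n^{-1}\ln\|\wedge^k\mathcal T_{0,n}\|\to\Lambda_1+\dots+\Lambda_k$ in probability.

This condition does not involve the microscopic Jacobians. By the usual invariant-cone argument, it holds if $\mu$ is ergodic and lies on an asymptotically stable attractor where $k$ directions dominate the rest. It does not itself require domination.

**Theorem 3.** *For every $j$, with no further hypothesis,*
$$\limsup\big(\lambda^{(1)}+\dots+\lambda^{(j)}\big)\le S_j .$$
*If $\Lambda_k>\Lambda_{k+1}^*$ and (S$_k$) holds, then*
$$\lambda^{(1)}+\dots+\lambda^{(k)}\to\Lambda_1+\dots+\Lambda_k ,$$
*the gap $\lambda^{(k)}-\lambda^{(k+1)}$ stays open, and $\sup_{v\in E_k^0}|v|_q/|v|_1$ is tight for every $q$ with $\ell_q^+<\Lambda_k$.*

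The proof uses three lemmas. The first compares one step of the two tangent dynamics.

**Lemma 2.** *Let $1<q\le2$ and $\kappa=(1-1/q)/2$, and let $v$ be $\mathcal F_t$-measurable. Except with probability $O(N^{-\kappa})$, the identities*
$$\Pi_{t+1}J_tv=\mathcal T_t\Pi_tv,\qquad \Pi_{t+1}(g(x^t)v)=\mathcal M_t\Pi_tv,\qquad h^t=\int f'\Pi_tv$$
*hold up to errors $O(N^{-\kappa}|v|_q)$, and $\rho_N^{t+1}$ is within $N^{-\kappa}$ of the PF image of $\rho_N^t$. The bounds are uniform over any $\mathcal F_t$-measurable subspace of bounded dimension.*

*Proof.* Given $\mathcal F_t$, the variables $m^t$ and $h^t$ have means $\int f\rho_N^t$ and $\int f'\Pi_tv$. Their standard deviations are $O(N^{-1/2})$ and $O(N^{-1/2}|v|_2)$. Replace them by these means. Each left-hand side then becomes an average of independent $L^2$-valued variables with the stated mean and a standard deviation of the same order. Now use $N^{-1/2}|v|_2\le N^{-2\kappa}|v|_q$, Markov's inequality and an Auerbach basis. ∎

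The second lemma controls windows $[0,n]$ with $n$ of order $\ln N$. We write $\Phi\lesssim\Psi$ if, for every $\delta>0$, $\Phi\le N^\delta\Psi$ w.h.p.

We also need a finer relation. Cut the window into cells of length $T$. Write $\Phi(s,t)\prec\beta$ if, for every $\epsilon>0$ and every large enough $T$, there is a $C$ such that, for large $N$ and with probability at least $1-\epsilon$,
$$\ln\Phi(s,t)\le C+\beta(t-s)+\sum_{\text{cells }\nu\text{ meeting }[s,t)}d_\nu\qquad(0\le s\le t\le n),$$
for some $d_\nu\ge0$ of total at most $\epsilon n$. This implies $\Phi(s,t)\lesssim e^{\beta(t-s)}$ uniformly in $s,t$. From now on $A_{s,t}$ is the vector of multiplier products along the $N$ actual trajectories.

**Lemma 3.** *We have*
$$\|\wedge^j\mathcal T_{s,t}\|\prec S_j,\qquad\|\mathcal M_{s,t}\|\prec\ell_1^+,\qquad|A_{s,t}|_q\prec\ell_q^+\quad(q\ge1).$$
*The first bound survives $o(1)$ changes of each $\mathcal T_t$. Also $|A_{0,t}v|_q\lesssim e^{t\ell_q^+}|v|_q$ for $\mathcal F_0$-measurable $v$.*

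*Proof.* The first two quantities are submultiplicative, with bounded one-step values. Take $d_\nu=(\ln\Phi(\text{cell }\nu)-\beta T)^+$, a bounded continuous function of $T$ densities. Its limiting mean is $o(T)$, by the definition of the exponents and, for $\mathcal M$, by $\|\mathcal M_{0,T}\|\le CZ_1^+(1,T)$ along PF orbits. Markov's inequality bounds $\sum d_\nu$.

For $A$, let $Z_\nu$ be $Z_q^+$ over cell $\nu$, computed for the PF forecast from the start of that cell. Put $d'_\nu=1+(q^{-1}\ln Z_\nu-\ell_q^+T)^+$, which again has limiting mean $o(T)$. For large $N$, the conditional $q$th moment of each unit's multiplier over the cell is at most $\exp[q(\ell_q^+T+d'_\nu)]$. From any starting cell, $|Av|_q^q$ divided by the product of these bounds is therefore a nonnegative supermartingale. The $\ln^+$ of its supremum, relative to its initial value, has mean at most one. Add this to $d'_\nu$ for the starting cell. ∎

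The third lemma says that noise prevents cancellations between successive windows. The idea goes back to Ledrappier and Young [10]. What matters here is that the loss is only polynomial in $N$.

**Lemma 4.** *Let $e,e'$ be Euclidean unit vectors in $\wedge^k\mathbb R^N$ that depend only on positions at times outside $\{0,\dots,k\}$, and put $P=e'\cdot\wedge^kJ_{0,k+1}e$. Then $|P|\ge N^{-C}$ w.h.p. and $\mathbb E\ln^-|P|\le C\ln N$. Consequently, for all $n$,*
$$\mathbb E\ln\|\wedge^kJ_{0,n}\|\le n\big(\lambda^{(1)}+\dots+\lambda^{(k)}\big)+C\ln N. \tag{6}$$

*Proof.* Given $x^{t-1}$, let $W$ be the joint density of $(x^t,x^{t+1})$. The columns of $J_t$ have bounded absolute sums, so $\int|\partial W/\partial x_i^t|\le C$. Thus the supremum of the density of $x_i^t$, conditional on all other positions, has bounded mean. By (2), for any $b$ depending only on those other positions,
$$\mathbb P(|f'(x_i^t)-b|\le\epsilon)\le C\epsilon^\gamma. \tag{7}$$

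Now $P$ is multi-affine and homogeneous of degree $d=k(k+1)$ in the variables $f'(x_i^t)$. Its monomials are indexed by $k$-element sets $I_0,\dots,I_k$, with coefficients
$$(\wedge^k\Gamma e')_{I_k}\;\prod_{t=1}^k\det\Gamma_{I_t,I_{t-1}}\;e_{I_0}.$$
Choose $I_0$ and $I_k$ so that the two outer factors are at least $cN^{-k/2}$ in modulus. Join them by changing at most one index per step. Each minor then has modulus at least $c/N$, so some coefficient is at least $cN^{-2k}$.

For a fixed monomial, differentiate $P$ successively in its $d$ variables, ending with its coefficient. By (7), each polynomial in this chain is at least $\epsilon$ times the next in modulus, except with probability $C\epsilon^\gamma$. A union bound over the monomials gives
$$\mathbb P(|P|<cN^{-2k}\epsilon^d)\le CN^d\epsilon^\gamma,$$
which proves both bounds on $P$.

Let $b(n)$ be the left side of (6). Taking for $e,e'$ the top singular vectors of the preceding and following products gives $b(n+n'+k+1)\ge b(n)+b(n')-C\ln N$. Iteration yields (6). ∎

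*Proof of Theorem 3.* Fix $q\in(1,2]$ close to one, and put $\beta=\ell_q^+$. Let $M\ge2$ bound $|g|$, $e^{|\ell_1^+|}$ and the norms of $J_t,\mathcal T_t,\mathcal M_t$. Use blocks of length $\tau=\lfloor\theta\ln N\rfloor$, with $\theta$ so small that $M^{4\tau}\le N^{\kappa/4}$. On an $\mathcal F_0$-measurable subspace of bounded dimension, Lemma 2 gives w.h.p.
$$\Pi_\tau J_{0,\tau}v=\mathcal T_{0,\tau}\Pi_0v,\qquad J_{0,\tau}v=A_{0,\tau}v+w(\Pi_0v), \tag{8}$$
up to errors $N^{-\kappa/2}M^{-\tau}|v|_q$. Here
$$w(G)=K\sum_{0\le s<\tau}\varphi_s(G)A_{s+1,\tau},\qquad\varphi_s(G)=\int f'\mathcal T_{0,s}G .$$

*Step 1: upper bound.* For $s_1<\dots<s_r$, factor out $\wedge^r\mathcal T_{0,s_1}$, then $\wedge^{r-1}\mathcal T_{s_1,s_2}$, and so on. Lemma 3 gives
$$\|\varphi_{s_1}\wedge\dots\wedge\varphi_{s_r}\|\lesssim\exp\sum_is_i\Lambda^*_{r+1-i}.$$
Also $|A_{s+1,\tau}|_q\lesssim e^{\beta(\tau-s)}$, and $A_{0,\tau}$ has norm $\lesssim e^{\beta\tau}$ on the subspace.

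Expand the $j$th exterior power of the second formula in (8). There are $O(\tau^j)$ terms, so $j$-volumes, measured in $|\cdot|_q$, grow over a block by
$$\lesssim\exp\Big[\tau\sum_{i\le j}\max(\Lambda_i,\beta)\Big]. \tag{9}$$
The growth never exceeds $CM^{j\tau}$, so the same rate bounds its mean logarithm. Apply this block after block to an independent, uniformly random initial subspace, and let $q\downarrow1$. This proves the first assertion.

From now on assume the remaining hypotheses and take $\beta<\Lambda_k$.

*Step 2: a subspace that follows the PF dynamics.* The argument is modeled on the avalanche principle [11]. Let $\mathcal B_m$ be $\wedge^k\mathcal T$ over block $m$. By (S$_k$) and Lemma 3, the $k$th singular value of $\mathcal T$ over a block is $\gtrsim e^{\tau\Lambda_k}$, and the next is $\lesssim e^{\tau\Lambda_{k+1}^*}$. So $\mathcal B_m$ has rank one up to a relative error $N^{-c}$.

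Let $\mathcal U_m$ be the span of the top $k$ left singular vectors over block $m-1$. Applying (S$_k$) to $\mathcal B_m\mathcal B_{m-1}$ shows that block $m$ expands the volume of $\mathcal U_m$ by $\gtrsim e^{\tau S_k}$. The same holds for any subspace within $N^{-c}$ of $\mathcal U_m$.

Suppose block $0$ expands the volume of a $k$-dimensional $\mathcal G\subset L^2$ by $\gtrsim e^{\tau S_k}$. Its image is then within $N^{-c}$ of $\mathcal U_1$. By Lemma 3, the volume growth over $[s,\tau]$ is $\gtrsim e^{(\tau-s)S_k}$, whereas $(k-1)$-volumes grow by $\lesssim e^{(\tau-s)S_{k-1}}$. Hence, for all $G\in\mathcal G$,
$$\|\mathcal T_{0,s}G\|\lesssim e^{-\Lambda_k(\tau-s)}\|\mathcal T_{0,\tau}G\|,\qquad|w(G)|_q\lesssim\|\mathcal T_{0,\tau}G\|. \tag{10}$$

Call an $\mathcal F_{m\tau}$-measurable $k$-dimensional subspace $V$ *good* if $|v|_q\lesssim\|\Pi v\|$ on $V$, and $\Pi V$ is w.h.p. within $N^{-c}$ of $\mathcal U_m$ for some $c>0$. By (8), (10) and $\beta<\Lambda_k$, the next block maps a good subspace to a good subspace. It expands the volume of $\Pi V$ by $\gtrsim e^{\tau S_k}$.

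Good subspaces exist. Let $\mathcal G$ be spanned by the top $k$ right singular vectors of $\mathcal T_{0,\tau}$. Lemma 2, applied to the vectors $A_{s+1,t}$, and iteration of (3) give
$$\Pi_\tau w(G)=\mathcal T_{0,\tau}G-\mathcal M_{0,\tau}G$$
up to $N^{-\kappa/2}M^{-\tau}\|G\|$. The second term is smaller than the first by a power of $N$. By (10), $w(\mathcal G)$ is good.

*Step 3: the exponents.* Follow a good subspace $V^0$ through $L$ blocks, and put $n=L\tau$. The norms involved differ by powers of $N$, so its Euclidean volume grows w.h.p. by at least $N^{-C}e^{nS_k}$, with $C$ independent of $L$.

Since $\|\wedge^kJ_{0,n}\|\ge|\det J_{0,n}|^{k/N}$, Eq. (2) makes $n^{-1}\ln\|\wedge^kJ_{0,n}\|$ uniformly integrable. By (6), the sum of the first $k$ LE is at least $S_k-C/L-o(1)$. Letting $L\to\infty$ proves its convergence. Step 1, for $j=k\pm1$, then gives
$$\liminf\lambda^{(k)}\ge\Lambda_k>\Lambda^*_{k+1}\ge\limsup\lambda^{(k+1)} .$$

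Next apply (9), with $j=k\pm1$, to random subspaces. The ratio of the second to the first singular value of $\wedge^kJ_{0,n}$ is then w.h.p. at most $N^Ce^{-cn}$, with $c,C$ independent of $L$. Both $V^0$ and $E_k^0$ are expanded in volume by at least $N^{-C}\|\wedge^kJ_{0,n}\|$. For $V^0$ this follows from the growth just found and (9) with $j=k$. For $E_k^0$ it follows from Lemma 4 applied to $E_k^{-k-1}$.

For large $L$, their images at time $n$ are therefore within $N^{-10}$ of each other. Thus $E_k^n$ is good, and by stationarity so is $E_k^0$.

*Step 4: tightness.* Follow $E_k^t$ over $[0,n]$ and put $G^t=\Pi_tv^t$. Goodness at the ends of the blocks and the choice of $\theta$ give $|v^t|_q\le N^{\kappa/2}\|G^t\|$ throughout, w.h.p. By Lemma 2, $|h^t|\le C\|G^t\|$, and $G^t$ evolves by operators within $O(N^{-\kappa/2})$ of $\mathcal T_t$.

For each cell, consider the logarithmic volume growth of $\Pi E_k$ minus $TS_k$. These numbers sum to at least $-o(n)$ by Step 2. Their positive parts sum to at most $\epsilon n$ by Lemma 3, so their negative parts sum to at most $2\epsilon n$. Dividing by the bound on $(k-1)$-volumes gives
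$$\sup_{v\in E_k}\|G^s\|/\|G^t\|\prec-\Lambda_k .$$

Let $q'$ satisfy $\ell^+_{q'}<\Lambda_k$, and add the $d_\nu$ of the last bound to those of $|A_{s,t}|_{q'}\prec\ell_{q'}^+$. By the one-sided maximal inequality, all but a fraction $O(\sqrt\epsilon)$ of the cell endpoints $t$ have the following property: for every $r$, the preceding $r$ cells carry a total $d_\nu$ of at most $\sqrt\epsilon\,rT$. Take $\epsilon$ small compared with $(\Lambda_k-\ell_{q'}^+)^2$. At such an endpoint, with $c$ independent of $L$,
$$|v^t|_{q'}\le|A_{0,t}|_{q'}|v^0|_\infty+|K|\sum_{s<t}|A_{s+1,t}|_{q'}|h^s|\le C\Big(N^2e^{-ct}+\sum_{s<t}e^{-c(t-s)}\Big)\|G^t\| .$$
For $t\ge n/2$ and $L$ large, this is at most $C|v^t|_1$. By stationarity, $\sup_{E_k}|v|_{q'}/|v|_1$ exceeds $C=C(\epsilon)$ with probability $O(\sqrt\epsilon)$. ∎

The three theorems fit together when the growth rates of the driven unit do not depend on its starting point.

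**Corollary.** *Assume $\ell_q^+=\ell_q^-=:\ell_q$ for all $q$.*

*(a) Under (C), delocalized modes are finite in number: there is a $j_0$, independent of $N$, such that $N\min Y_2\to\infty$, the minimum being over modes of rank larger than $j_0$.*

*(b) Suppose $\Lambda_k>\ell_1$ is simple and (S$_k$) holds, as well as (S$_{k-1}$) if $k>1$. Then $\lambda^{(k)}\to\Lambda_k$, and the $k$th CLV behaves as follows.*

| Position of $\Lambda_k$ | Participation ratio |
|---|---|
| $\Lambda_k>\ell_4$ | $Ny_2$ is tight |
| $\Lambda_k=\ell_{q_*}$ with $2<q_*<4$ | $y_2$ scales as $N^{-D}$, with $D=2-4/q_*$ |
| $\ell_1<\Lambda_k<\ell_2$ | $\liminf Y_2>0$ |

*The middle row means that, for each $\epsilon>0$, $y_2\le N^{-D+\epsilon}$ w.h.p., and $y_2\ge N^{-D-\epsilon}$ with probability bounded away from zero.*

*Proof.* (a) We have $S_j/j\to\ell_1<\ell_4$. Choose $j_0$ with $S_{j_0}/j_0<\ell_4$. By Theorem 3, modes of larger rank have LE with upper limit below $\ell_4$, and Theorem 1 excludes them.

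(b) Subtract the sums in Theorem 3 to get the exponent. For $2\le q\le4$,
$$y_2\le N^{4/q-2}(|v|_q/|v|_1)^4 .$$
This gives the first row and the upper bound in the second. For $q\ge2$, the event of Theorem 2 implies $y_2\ge cN^{4/q-2}$, which gives the rest. ∎

The condition $\ell_{q_*}=\Lambda_k$ is the analogue of Kesten's equation for the tail index of an affine recursion [12]. Tails of this type were predicted in [5] for independent positive multipliers.

These results also bear on the second PF exponent of the logistic model, $-0.49$, which was sought in vain in [2]. It was found numerically to lie below the whole finite-size spectrum [3]. The mean of that spectrum is asymptotically at most $\ell_1$. If those data are asymptotic and the hypotheses of part (a) hold there, larger sizes will never reveal it as a delocalized mode.

We now show that all these regimes occur, in a system with exactly known collective chaos. Take an integer $\omega$, $K=3/4$, and
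$$f(x)=2x+\frac a{2\pi\omega}\sin2\pi\omega x,\qquad a\ge2 .$$
Let $p$ be the centered uniform density of width $1/\omega$, convolved with a smooth symmetric bump. The phases $\omega x_i^t \bmod 1$ are then exactly independent and uniform. Condition (C) holds, and
$$\ell_q^\pm=\ell_q=\frac1q\ln\int_0^{2\pi}\Big|\frac{2+a\cos\vartheta}4\Big|^q\frac{d\vartheta}{2\pi}.$$

The sine averages to zero against every translate of $p$. The PF mean field therefore obeys $m^{t+1}=2m^t\bmod 1$, and for large $\omega$ the units form a narrow cloud that follows the doubling map. Likewise, (3) gives
$$\int f'\mathcal T_tG=2\int f'G ,$$
and $\mathcal T_t=\mathcal M_t$ on the kernel of this functional. So $\ln2$ is a PF exponent, and all the others are at most $\ell_1$. When $\ell_1<\ln2$, the same identity proves (S$_1$).

Let $a_q$ solve $\ell_q=\ln2$. The fourth and second moments give
$$a_4=\big(\sqrt{11136}-16\big)^{1/2}\approx9.46,\qquad a_2=\sqrt{120}\approx10.95 .$$
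The first moment gives $\sqrt{a_1^2-4}+2\arcsin(2/a_1)=4\pi$, so $a_1\approx12.4$.

For all $a<a_1$, $\lambda^{(1)}\to\ln2$. The first CLV is delocalized for $a<a_4$, partly extended for $a_4<a<a_2$, and localized for $a>a_2$. For $a>a_4$, no PF exponent reaches $\ell_4$, so by Theorem 1 no mode anywhere in the spectrum has $Y_2=O(1/N)$. Yet the mean field follows the same chaotic map for every $a$. This disproves the second conjecture of [3].

The exponent itself can be absent. Replace the sine by a zero-mean zigzag of the same period, such that $f'=12$ on a fraction $7/12$ of each period and $f'=-12$ on the rest. The two PF identities above still hold, so $\ln2$ remains a PF exponent. But every singular value of $J_t$ is at least $3$, so every LE is at least $\ln3$, for every $N$. This argument does not use analyticity.

Finally, (C) cannot be dropped from Theorem 1(ii). Keep the same noise, and take repulsive coupling $K=-3$ and $f'(x)=b(1+\frac12\cos2\pi\omega x)$, with $f(0)=0$ and $b>0$ small. Now $\int f'\mathcal T_tG=b\int f'G$. On the kernel of this functional, we may subtract $p(x-F_t(0))$ from the integral kernel in (3), which gives $\|\mathcal T_t\|\le Cb^2$ there. The PF spectrum thus consists of $\ln b$ and of exponents at most $\ln(Cb^2)$.

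On the other hand, $\tilde v^t=\Gamma^{-1}v^t$ evolves backward in time by $\Gamma^{-1}\operatorname{diag}(1/f')$, with $\Gamma^{-1}v=\frac14v+\frac34\langle v\rangle$. The multipliers $1/f'$ are i.i.d., with mean $2/(\sqrt3\,b)$. Up to a constant factor, this is the tangent dynamics of a doubling model as above, with $K=3/4$ and derivative $\sqrt3/(1+\frac12\cos2\pi\omega x)$. That model has $\ell_1<\ln2$, so Theorem 3 gives
$$\lambda^{(N)}\to\ln(\sqrt3\,b/2).$$

The corresponding vector $\tilde v$ is positive. The multipliers vary by at most a factor $3$, so one backward step takes $r=\max_i\tilde v_i/\langle\tilde v\rangle$ to at most $\frac34r+\frac34$. Hence $r\le3$ and $Y_2=O(1/N)$. The last mode is thus delocalized, but for small $b$ its limiting exponent is not a PF exponent. Such a vector is tuned to the future noise of each unit, which the PF equation averages out.

In summary, we have proved that the correspondence observed in [2] holds for all delocalized leading modes of noisy globally-coupled maps, and for all delocalized modes when a critical point is accessible. In the other direction, the sign of a PF exponent does not decide its fate. What matters is its position relative to $\ell_1$, $\ell_2$ and $\ell_4$, so that neither localization nor a missing exponent rules out collective chaos.

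Some questions remain. We have not verified (C), (S$_k$) or the equality $\ell_q^+=\ell_q^-$ at the logistic parameters of [2], although Theorem 1(i), Theorem 2 and the upper bound of Theorem 3 need none of them. Our converse gives the $1/N$ law for the instantaneous ratio $y_2$, whereas its mean could be dominated by rare localization events. Our proofs also rely on noise and on scalar units, and do not cover deterministic oscillators.

---

[1] T. Shibata and K. Kaneko, Phys. Rev. Lett. **81**, 4116 (1998); M. Cencini, M. Falcioni, D. Vergni and A. Vulpiani, Physica D **130**, 58 (1999).

[2] K. A. Takeuchi, F. Ginelli and H. Chaté, Phys. Rev. Lett. **103**, 154103 (2009).

[3] K. A. Takeuchi and H. Chaté, J. Phys. A **46**, 254007 (2013), Sec. 3.

[4] K. A. Takeuchi, H. Chaté, F. Ginelli, A. Politi and A. Torcini, Phys. Rev. Lett. **107**, 124101 (2011). Their edge value is the Gaussian approximation to $\ell_1$.

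[5] D. Velasco, J. M. López and D. Pazó, arXiv:2110.01949 (2021).

[6] M. Ahmad and M. Tanzi, arXiv:2609.27484 (2026).

[7] C. González-Tokman and A. Quas, Ergodic Theory Dynam. Systems **34**, 1230 (2014); arXiv:1406.1955.

[8] H. Fujisaka, Prog. Theor. Phys. **70**, 1264 (1983).

[9] B. A. Rogozin, Theory Probab. Appl. **6**, 94 (1961).

[10] F. Ledrappier and L.-S. Young, Ergodic Theory Dynam. Systems **11**, 469 (1991); see also G. Froyland, C. González-Tokman and A. Quas, Trans. Amer. Math. Soc. **372**, 2357 (2019).

[11] M. Goldstein and W. Schlag, Ann. of Math. **154**, 155 (2001).

[12] H. Kesten, Acta Math. **131**, 207 (1973).
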